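\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{stmaryrd}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\conc}{{}^\frown}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}

\begin{document}

\title{Separating the levels of uniformity without defining the jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kuyper's lattices $\M_0,\M_1,\dots,\M_\omega$ interpolate between the Medvedev and Muchnik lattices. Using the definability of the Turing jump, he proved that no two of them are elementarily equivalent, with the possible exception of $\M_0$ and $\M_1$. We give an elementary proof, in which a Baire category argument replaces both the definability of the jump and the use of algorithmic randomness. We also remove the exception, and give a short proof of his embedding theorem.
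\end{abstract}

\maketitle

\section{Introduction}

A Medvedev reduction between two \emph{mass problems}, that is, subsets of $\omega^\omega$, uses one Turing functional for all inputs. A Muchnik reduction may choose a new functional for each input. Building on work of Higuchi and Kihara \cite{hk}, Kuyper \cite{kuyper} graded the space between these extremes by the arithmetical complexity of the choice. Allowing $\Pi^0_n$-choices gives a lattice $\M_n$. Here $\M_0$ is the Medvedev lattice, and one writes $\M_\omega$ for the Muchnik lattice.

Kuyper's paper culminates in the theorem that this grading can be seen in the first-order theories: \emph{if $n<m\leq\omega$ and $m\geq 2$, then $\M_n$ and $\M_m$ are not elementarily equivalent} \cite[Theorem 8.4]{kuyper}. For finite $m$, his separating sentence says that the meet of the cones above two $\Delta^0_m$-degrees is always their union. He refutes it in $\M_n$ using $n$-random sets and the effective 0-1-law. To express it at all, he needs the theorem of Shore and Slaman \cite{shore-slaman} that the jump is definable in the Turing degrees. He remarks that this tool seems too strong for the purpose, but that he knows no easier separation.

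That theorem is where most of the difficulty lies. Its original proof rests on Slaman and Woodin's set-theoretic analysis of automorphisms \cite{slaman-woodin}, which is also an ingredient of the recently announced rigidity of the Turing degrees (\cite{openai}; see the account in \cite{kh}). Shore \cite{shore} has given a purely degree-theoretic definition of the jump, but that is a substantial paper in its own right.

In this paper we prove Kuyper's theorem without defining the jump or any other bound on the complexity of a degree. We keep his idea of comparing a meet with a union, but quantify \emph{existentially} over the degrees involved. To verify such a sentence we may pick $\Delta^0_2$-degrees without having to say that they are $\Delta^0_2$. To refute it we must deal with arbitrary degrees, and for this we use the boldface Borel hierarchy, which is insensitive to parameters. Beyond the basics of computability and Baire category, we quote only two textbook results: the Kleene--Post theorem on independent degrees, and the fact that the Borel hierarchy does not collapse. No result of \cite{kuyper} is used in the proof.

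In section \ref{sec-degrees} we recall the definitions, and in section \ref{sec-def} we give a short counting proof that the Turing degrees are definable in each $\M_n$. Section \ref{sec-coding} contains the one construction we need. In section \ref{sec-elementary} we write down sentences $\theta_k$ which hold in $\M_n$ exactly if $n\geq k+2$, and this proves the theorem.

The last two sections are supplements. In section \ref{sec-01} we separate $\M_0$ from $\M_1$, answering \cite[Question 8.5]{kuyper}. In section \ref{sec-maps} we prove the embedding theorem \cite[Theorem 3.3]{kuyper} in a few lines.

We write $\Phi_e$ for the $e$th Turing functional, $\llbracket\sigma\rrbracket$ for the set of infinite extensions of a string $\sigma$, and $C(\A)$ for the set of functions computing a member of $\A$. We call $\A$ \emph{upwards closed} if $\A=C(\A)$. The $i$th \emph{column} of $f$ is the function $t\mapsto f(\langle i,t\rangle)$, and $\#\sigma$ is a positive integer coding $\sigma$. Where no harm results, we identify a Turing degree with any of its members. The classes $\Sigma^0_n,\Pi^0_n,\Delta^0_n$ are lightface, and $\bSigma^0_n,\bPi^0_n,\bDelta^0_n$ are the corresponding Borel classes, for which we refer to Kechris \cite{kechris}.

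\section{The $n$-uniform degrees}\label{sec-degrees}

It is convenient to present a reduction as a single relation.

\begin{defi}
Let $n\in\omega$. An \emph{$n$-reduction} is a $\Sigma^0_{n+1}$-relation $R\subseteq\omega^\omega\times\omega$. It \emph{sends $f$ into $\A$} if $R(f,e)$ holds for some $e$, and $\Phi_e(f)\in\A$ for every such $e$. We write $\A\leq_n\B$ if some $n$-reduction sends every $f\in\B$ into $\A$, and $\A\leq_\omega\B$ if $\B\subseteq C(\A)$. For $n\leq\omega$, we let $\M_n$ be the partial order induced by $\leq_n$.
\end{defi}

In \cite{kuyper}, a reduction consists of uniformly $\Pi^0_n$-classes $\V_i$ covering $\B$ and a computable sequence $(e_i)$ with $\Phi_{e_i}(\B\cap\V_i)\subseteq\A$. This is equivalent, as in \cite[Remark 2.2]{kuyper}. Given such data, let $R(f,e)$ mean $\exists i\,(f\in\V_i\wedge e=e_i)$. Given $R$, write $R(f,e)$ as $\exists j\,(f\in\V_{e,j})$ with $\V_{e,j}$ uniformly $\Pi^0_n$, and use $\Phi_e$ on $\V_{e,j}$.

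We can compose $n$-reductions, because for total $\Phi_e(f)$ the statement $\Phi_e(f)(x)=y$ has both a $\Sigma^0_1$-form and a $\Pi^0_1$-form. We can also run two of them side by side, or choose between them according to the first entry of the input. So $\M_n$ is a lattice, with join and meet given by
\[\A\oplus\B=\{f\oplus g\mid f\in\A,\ g\in\B\}\quad\text{and}\quad\A\otimes\B=0\conc\A\cup1\conc\B,\]
and the same clearly holds for $n=\omega$. If $n\leq m\leq\omega$, then $\A\leq_n\B$ implies $\A\leq_m\B$.

\begin{lem}\label{lem-split}
Let $n\in\omega$ and let $\U_0,\U_1$ be upwards closed. Then $\U_0\otimes\U_1\leq_n\B$ if and only if $\B$ is covered by two $\Sigma^0_{n+1}$-classes $\V_0,\V_1$ such that $\B\cap\V_b\subseteq\U_b$ for $b<2$.
\end{lem}
\begin{proof}
Given the classes, send $f\in\V_b$ to $b\conc f$. Given a reduction $R$, let
\[\V_b=\{f\mid\exists e\,(R(f,e)\wedge\Phi_e(f)(0){\downarrow}=b)\}.\]
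These classes cover $\B$, and each $f\in\B\cap\V_b$ computes a member of $\U_b$, so lies in $\U_b$.
\end{proof}

\section{Definability in $\M_n$}\label{sec-def}

The next characterisation is due to Dyment \cite{dyment} for $\M_0$. It is extended to all $\M_n$ in \cite[Proposition 8.1]{kuyper} by reference to her construction. We use the pigeonhole principle instead.

\begin{prop}\label{prop-single}
Let $n\leq\omega$. An element of $\M_n$ is the degree of a singleton if and only if there is a least element strictly above it.
\end{prop}
\begin{proof}
Given $f$, let $\B=\{f\oplus g\mid g\not\leq_T f\}$. Then $\B>_n\{f\}$. If $\C>_n\{f\}$, then $f$ computes no $g\in\C$. So, if we output $f\oplus g$ in place of $f$ on input $g$, a reduction of $\{f\}$ to $\C$ becomes a reduction of $\B$ to $\C$.

Conversely, let $\B$ be least strictly above $\A$, and suppose that $\A$ is not equivalent to a singleton. For each $f\in\A$ we have $\{f\}>_n\A$, so $f$ computes a member of $\B$. If $n=\omega$, this already contradicts $\B\not\leq_n\A$.

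If $n\in\omega$, list the $n$-reductions as $R_0,R_1,\dots$. For each $\sigma\in2^{<\omega}$ the problem $(\#\sigma)\conc\A$ is equivalent to $\A$, so it has a member $f_\sigma$ which $R_{|\sigma|}$ does not send into $\B$. For $X\in2^\omega$ let $\C_X=\{f_\sigma\mid\sigma\subset X\}$. Then $\A\leq_n\C_X$ and $\B\not\leq_n\C_X$, so $\C_X\leq_n\A$ by the choice of $\B$. As there are only countably many reductions, the same one witnesses this for two distinct sets $X$ and $Y$. It then witnesses $\C_X\cap\C_Y\leq_n\A$. But $\C_X\cap\C_Y$ consists of finitely many functions with distinct first entries, each of which computes a member of $\B$. Hence $\B\leq_0\C_X\cap\C_Y\leq_n\A$, a contradiction.
\end{proof}

\begin{rem}\label{rem-def}
We have $\{f\}\leq_n\{g\}$ if and only if $f\leq_T g$, and $\A\leq_n\{f\}$ if and only if $f\in C(\A)$. So first-order formulas over $\M_n$ can do the following, in a way that does not depend on $n\leq\omega$.
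\begin{itemize}
\item They can quantify over Turing degrees and compare them, by Proposition \ref{prop-single}.
\item They can quantify over antichains of Turing degrees, since these are exactly the sets of minimal degrees of the classes $C(\A)$.
\item They can refer to the $n$-degree of an upwards closed class $\U$ whose set of Turing degrees has been defined, since this is the least $\A$ with $C(\A)\subseteq\U$ (compare \cite[Proposition 8.2]{kuyper}).
\end{itemize}
Sets of Turing degrees were coded by mass problems in a similar spirit by Lewis, Nies and Sorbi \cite{lns} and by Shafer \cite{shafer}.
\end{rem}

\section{Coding Borel sets into cones}\label{sec-coding}

Our construction is the coding into columns familiar from the exact pair theorem of Kleene, Post and Spector \cite{kleene-post,spector}, made to depend continuously on a parameter $Z$.

\begin{lem}\label{lem-coding}
Let $(f_i)$ be a countable family of functions, and for each $i$ let $S_i\subseteq2^\omega$ be $\bSigma^0_3$. There is a continuous $F\colon2^\omega\times\omega^\omega\to\omega^\omega$ such that, for every $Z\in2^\omega$ and $h\in\omega^\omega$, comeagre many $g$ satisfy
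\[h\leq_T F(Z,g)\iff h\text{ is computable from finitely many }f_i\text{ with }Z\in S_i.\]
\end{lem}
\begin{proof}
Write $S_i$ as a countable union of $\bPi^0_2$-sets and repeat $f_i$ once for each of them. We may thus assume that $i$ ranges over $\omega$ and that $S_i=\bigcap_j O_{i,j}$ with $O_{i,j}$ open. Let $\ell_i(Z,t)$ be the largest $l\leq t$ such that $\llbracket Z\restriction t\rrbracket\subseteq O_{i,j}$ for all $j<l$. As a function of $t$ this is non-decreasing, and it is unbounded exactly if $Z\in S_i$.

We regard $g$ as consisting of a string $\sigma_i\in\omega^{<\omega}$ for each $i$ and a finite set $D_{i,l}\subseteq\omega$ for each $i$ and $l$. This product of countable discrete spaces is homeomorphic to $\omega^\omega$. Define the continuous map $F$ by
\[F(Z,g)(\langle i,t\rangle)=\begin{cases}
\sigma_i(t)&\text{if }t<|\sigma_i|,\\
\#(f_i\restriction t)&\text{if }t\geq|\sigma_i|\text{ and }t\in D_{i,\ell_i(Z,t)},\\
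0&\text{otherwise.}
\end{cases}\]

Fix $Z$ and $h$. If $Z\in S_i$, then any basic open set leaves $D_{i,\ell_i(Z,t)}$ free for all large $t$. So for comeagre many $g$ the second case occurs infinitely often in column $i$, and then this column computes $f_i$. This proves the implication from right to left.

For the other implication, suppose that $h\leq_T F(Z,g)$ for non-meagre many $g$. Then for some $e$ the set $G=\{g\mid\Phi_e(F(Z,g))=h\}$ is dense in a non-empty open set $N$. Shrinking $N$, we may assume that it is given by fixing exactly the $\sigma_i$ and $D_{i,l}$ with $i<r$ and $l<L$. Increasing $L$, we may also assume that $\ell_i(Z,t)<L$ for all $t$ whenever $i<r$ and $Z\notin S_i$. As $g$ ranges over $N$, the columns of $F(Z,g)$ vary independently, as follows.
\begin{itemize}
\item If $i\geq r$, column $i$ can begin with any string.
\item If $i<r$ and $Z\notin S_i$, column $i$ is fixed and eventually zero.
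\item If $i<r$ and $Z\in S_i$, column $i$ is fixed below the least $s\geq|\sigma_i|$ with $\ell_i(Z,s)\geq L$. Each entry $t\geq s$ is either $0$ or $\#(f_i\restriction t)$, and every finite pattern of these choices occurs.
\end{itemize}
Hence the set of strings $T=\{\tau\mid\tau\subset F(Z,g)\text{ for some }g\in N\}$ is computable from the $f_i$ with $i<r$ and $Z\in S_i$.

For $\tau\in T$, the $g\in N$ with $\tau\subset F(Z,g)$ form a non-empty open set, which therefore meets $G$. So if $\Phi_e(\tau)(x)$ converges, its value is $h(x)$. For each $x$ it does converge for some $\tau\in T$, because $G$ meets $N$. Thus $T$ computes $h$.
\end{proof}

To eliminate $g$ we use the classical fact that category quantifiers preserve Borel complexity (see Vaught \cite{vaught} or \cite[Section 22]{kechris}). We recall its proof.

\begin{lem}\label{lem-category}
If $j\geq1$ and $A\subseteq2^\omega\times\omega^\omega$ is $\bSigma^0_j$, then so is the set of those $Z$ for which $\{g\mid(Z,g)\in A\}$ is non-meagre.
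\end{lem}
\begin{proof}
For Borel $A$ and a string $\rho$, let $A^\rho$ be the set of $Z$ for which this section is non-meagre in $\llbracket\rho\rrbracket$. If $A$ is open, then $A^\rho$ is the projection of an open set, hence open. The operation $A\mapsto A^\rho$ commutes with countable unions, and for complements the Baire property gives $(\overline{A})^\rho=\bigcup_{\tau\supseteq\rho}\overline{A^\tau}$. By induction on $j$, if $A$ is $\bSigma^0_j$ then so is every $A^\rho$.
\end{proof}

\section{Elementary equivalence}\label{sec-elementary}

The two textbook results promised in the introduction are the following.
\begin{itemize}
\item (Kleene and Post \cite{kleene-post}.) There is a uniformly $\Delta^0_2$ sequence of sets $A_0,A_1,\dots$ which is \emph{independent}, i.e.\ $A_i\not\leq_T\bigoplus_{j\neq i}A_j$ for all $i$.
\item (\cite[Theorem 22.4]{kechris}.) For each $j\geq1$, both $\bSigma^0_j$ and $\bPi^0_j$ contain a subset of $2^\omega$ which is not $\bDelta^0_j$.
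\end{itemize}

Our sentences describe a game with $k$ moves. Each play $\bar a$ carries two degrees $d(\bar a,0)$ and $d(\bar a,1)$, and a function awards the play to player $b$ by computing $d(\bar a,b)$. Given a function which awards every play to at least one player, the task is to name a player with a winning strategy.

\begin{defi}
Let $k\in\omega$. A \emph{$k$-frame} is a tuple $(I_1,\dots,I_k,E_0,E_1)$ of antichains of Turing degrees with the following properties.
\begin{enumerate}
\item Each $I_j$ has an upper bound, but no least upper bound.
\item For each $\bar a\in I_1\times\dots\times I_k$ and $b<2$, exactly one member of $E_b$ lies above all of $a_1,\dots,a_k$. We call it $d(\bar a,b)$.
\item For each $(\bar a,b)$, some degree lies above all $d(\bar a',b')$ with $(\bar a',b')\neq(\bar a,b)$, but not above $d(\bar a,b)$.
\end{enumerate}
Let $Q_1,\dots,Q_k$ be alternating quantifiers ending in $\exists$, and let $Q_j^*$ be the dual of $Q_j$. With $a_j$ ranging over $I_j$, a frame determines the upwards closed classes
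\begin{align*}
\P&=\{f\mid\forall\bar a\;(d(\bar a,0)\leq_T f\vee d(\bar a,1)\leq_T f)\},\\
\U_0&=\{f\mid Q_1a_1\dots Q_ka_k\;(d(\bar a,0)\leq_T f)\},\\
\U_1&=\{f\mid Q^*_1a_1\dots Q^*_ka_k\;(d(\bar a,1)\leq_T f)\}.
\end{align*}
We let $\theta_k$ be the statement that $\U_0\otimes\U_1\leq\P$ for some $k$-frame.
\end{defi}

By Remark \ref{rem-def}, $\theta_k$ is expressed in every $\M_n$ by one and the same sentence in the language of partial orders. Condition (1) serves only to make each $I_j$ countably infinite. If $k=0$, then $\bar a$ is the empty tuple, and $\theta_0$ says that there are two incomparable cones whose meet is their union.

\begin{prop}\label{prop-true}
If $k+2\leq n\leq\omega$, then $\theta_k$ holds in $\M_n$.
\end{prop}
\begin{proof}
Reindex the Kleene--Post sequence computably so that it consists of sets $A_{j,i}$, for $1\leq j\leq k$ and $i\in\omega$, and sets $B_{\bar\imath,b}$, for $\bar\imath\in\omega^k$ and $b<2$. Let
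\[I_j=\{A_{j,i}\mid i\in\omega\},\qquad E_b=\{A_{1,i_1}\oplus\dots\oplus A_{k,i_k}\oplus B_{\bar\imath,b}\mid\bar\imath\in\omega^k\}.\]
By independence these are antichains and (2) holds. Condition (3) is witnessed by the join of all the sets other than $B_{\bar\imath,b}$. For (1), note that $\emptyset'$ bounds $I_j$. No upper bound $h$ is computable from finitely many members of $I_j$, so Lemma \ref{lem-coding}, with all $S_i=2^\omega$, gives an upper bound which does not compute $h$. So we have a $k$-frame.

If $h$ has a computable approximation $(h_t)$, then $h\leq_T f$ if and only if
\[\exists e\,\forall x\,\forall s\,\exists t>s\;(\Phi_e(f)(x)[t]{\downarrow}=h_t(x)).\]
So $d(\bar a,b)\leq_T f$ is $\Sigma^0_3$, uniformly in the indices $\bar\imath$ and $b$.

If $k=0$, let $\V_b=\U_b$. These are $\Sigma^0_3$-classes with union $\P$. If $k\geq1$, the last quantifier $Q_k=\exists$ is absorbed, so $\U_0$ is $\Sigma^0_{k+2}$ or $\Pi^0_{k+2}$. In this case let $\V_0=\U_0$ and let $\V_1$ be its complement. Negating the definition of $\U_0$ shows that $\P\cap\V_1\subseteq\U_1$. In both cases $\V_0$ and $\V_1$ are $\Sigma^0_{k+3}$, so Lemma \ref{lem-split} gives $\U_0\otimes\U_1\leq_{k+2}\P$, and hence $\U_0\otimes\U_1\leq_n\P$.
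\end{proof}

\begin{prop}\label{prop-false}
If $n<k+2$, then $\theta_k$ fails in $\M_n$.
\end{prop}
\begin{proof}
Suppose that $\U_0\otimes\U_1\leq_n\P$ for some $k$-frame. Let $\V_0,\V_1$ be as in Lemma \ref{lem-split}; since $n+1\leq k+2$, they are $\Sigma^0_{k+2}$. Because each $I_j$ is countably infinite, the sets of the form
\[K=\{Z\in2^\omega\mid Q_1a_1\dots Q_ka_k\;(Z\in S_{\bar a,0})\},\qquad\text{with all }S_{\bar a,0}\in\bPi^0_2,\]
are exactly the $\bPi^0_{k+2}$-sets if $k$ is even, and exactly the $\bSigma^0_{k+2}$-sets if $k$ is odd. Choose the $S_{\bar a,0}$ so that $K$ is not $\bDelta^0_{k+2}$, and let $S_{\bar a,1}$ be the complement of $S_{\bar a,0}$.

Apply Lemma \ref{lem-coding} to representatives of the degrees $d(\bar a,b)$ and the sets $S_{\bar a,b}$. By (3), none of these countably many degrees is computable from finitely many of the others. So for each $Z$, comeagre many $g$ satisfy
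\[d(\bar a,b)\leq_T F(Z,g)\iff Z\in S_{\bar a,b}\qquad\text{for all }\bar a\text{ and }b.\]
For such $g$ the function $F(Z,g)$ lies in $\P$. It lies in $\U_0\setminus\U_1$ if $Z\in K$, and in $\U_1\setminus\U_0$ if $Z\notin K$. By the choice of $\V_0$ and $\V_1$, it therefore lies in $\V_0\setminus\V_1$ in the first case and in $\V_1\setminus\V_0$ in the second. Thus
\begin{align*}
Z\in K&\iff F(Z,g)\in\V_0\text{ for non-meagre many }g,\\
Z\notin K&\iff F(Z,g)\in\V_1\text{ for non-meagre many }g.
\end{align*}
Since $F$ is continuous, Lemma \ref{lem-category} shows that $K$ is $\bDelta^0_{k+2}$, a contradiction.
\end{proof}

\begin{thm}{\rm (Kuyper \cite[Theorem 8.4]{kuyper})}\label{thm-main}
If $n<m\leq\omega$ and $m\geq2$, then $\M_n$ and $\M_m$ are not elementarily equivalent.
\end{thm}
\begin{proof}
Let $k=\max(n-1,0)$, so that $n<k+2\leq m$. By Propositions \ref{prop-true} and \ref{prop-false}, $\theta_k$ holds in $\M_m$ and fails in $\M_n$.
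\end{proof}

\section{The case of $\M_0$ and $\M_1$}\label{sec-01}

The pair left out of Theorem \ref{thm-main} can be separated as well. The reason is that a $1$-reduction can read a set which has been coded into the limits of the columns of a function, as in jump inversion, while a $0$-reduction cannot.

\begin{thm}
The lattices $\M_0$ and $\M_1$ are not elementarily equivalent. Hence the $\M_n$ for $n\leq\omega$ have pairwise different first-order theories.
\end{thm}
\begin{proof}
Let $\eta$ say that there is an $\A$ with the following properties. The antichain $I$ of minimal degrees of $C(\A)$ has no least upper bound, and for every partition $I=I_0\cup I_1$ and all $x\not\leq_T z$ there is a $w$ such that
\begin{enumerate}
\item[(a)] $x\not\leq_T z\oplus w$,
\item[(b)] $a'\not\leq_T a\oplus w$ for all distinct $a,a'\in I$,
\item[(c)] $C(I_0)\otimes C(I_1)\leq\A\oplus\{w\}$.
\end{enumerate}
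By Remark \ref{rem-def} this is a first-order sentence.

To see that $\eta$ holds in $\M_1$, let $\A=\{i\conc A_i\mid i\in\omega\}$ for an independent sequence $(A_i)$. Then $I=\{A_i\mid i\in\omega\}$, which has no least upper bound, as in the proof of Proposition \ref{prop-true}. Given the partition, let $X(i)=b$ if $A_i\in I_b$. For a sequence of strings $g=(\sigma_i)$, let $w_g$ be the function whose $i$th column is $\sigma_i$ followed by the constant value $X(i)$.

If $u\not\leq_T v$, then $u\not\leq_T v\oplus w_g$ for comeagre many $g$. Indeed, for a basic open set $N$ the initial segments of the $w_g$ with $g\in N$ form a computable set $T$. If $\Phi_e(v\oplus w_g)=u$ held densely in $N$, then $v$ would compute $u$ by searching through $T$, as in Lemma \ref{lem-coding}. So some $w=w_g$ meets the countably many requirements in (a) and (b). It satisfies (c) by Lemma \ref{lem-split}, applied to the $\Sigma^0_2$-classes
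\[\V_b=\{f\oplus v\mid\exists s\,\forall t\geq s\;(v(\langle f(0),t\rangle)=b)\}.\]

Now suppose that $\A$ witnesses $\eta$ in $\M_0$. Then $I$ is infinite, and each degree in $I$ contains a member of $\A$. Choose $f_0,f_1,\ldots\in\A$ of distinct degrees in $I$, let $z=\bigoplus_if_i$, and take $x\in2^\omega$ with $x\not\leq_T z$. Partition $I$ so that $f_i\in I_{x(i)}$ for all $i$. Let $w$ satisfy (a)--(c), and let $\V_0,\V_1$ be the $\Sigma^0_1$-classes given by (c) and Lemma \ref{lem-split}. By (b) we have $f_i\oplus w\in\V_b$ if and only if $x(i)=b$. So $x\leq_T z\oplus w$, contradicting (a).
\end{proof}

\section{Maps between $\M_n$ and $\M_m$}\label{sec-maps}

Presenting reductions as relations also shortens the longest proof in \cite{kuyper}. Recall that the implication $\A\to_n\B$ is the least $\C$ in $\M_n$ with $\B\leq_n\A\oplus\C$. Kuyper's embedding theorem extends results of Sorbi \cite{sorbi} for $n=\omega$ and of Higuchi and Kihara \cite{hk} for $n=1$. The map we use is essentially Kuyper's formula for $\{0^\omega\}\to_n\A$, and the point is that it is left adjoint to the natural surjection.

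\begin{thm}{\rm (Kuyper \cite[Theorem 3.3]{kuyper})}
For each $n\leq\omega$ there is a map $u$ on mass problems which satisfies $u(\A)\equiv_n\A$ and which, for every $m\leq n$, induces an embedding of $\M_n$ into $\M_m$ preserving joins and implications.
\end{thm}
\begin{proof}
For $n=\omega$ let $u(\A)=C(\A)$. For $n\in\omega$, take a uniformly $\Sigma^0_{n+1}$ listing $R_0,R_1,\dots$ of the $n$-reductions and let
\[u(\A)=\{i\conc f\mid R_i\text{ sends }f\text{ into }\A\}.\]
Then $\A\leq_n u(\A)$, by applying $R_i$ to $f$ on input $i\conc f$. If $R_i$ witnesses $\A\leq_n\C$, then $f\mapsto i\conc f$ witnesses $u(\A)\leq_0\C$. So for $m\leq n$ we have
\[u(\A)\leq_m\C\iff\A\leq_n\C,\]
and this is also clear for $n=\omega$. Taking $\C=\A$ and $\C=u(\A)$ gives $u(\A)\equiv_n\A$. Taking $\C=u(\B)$ then shows that $u(\A)\leq_m u(\B)$ if and only if $\A\leq_n\B$. Finally, for every $\C$,
\begin{align*}
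u(\A\oplus\B)\leq_m\C&\iff\A\leq_n\C\text{ and }\B\leq_n\C\iff u(\A)\oplus u(\B)\leq_m\C,\\
u(\A\to_n\B)\leq_m\C&\iff\B\leq_n u(\A)\oplus\C\iff u(\B)\leq_m u(\A)\oplus\C.
\end{align*}
So joins and implications are preserved.
\end{proof}

\end{document}
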